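# A Fair Slice Can Be a Convex Slice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A redistricting plan meets the *geometric target* if each party wins at least the average, rounded down, of its best and worst possible seat counts. Benadè, Procaccia and Tucker-Foltz proved that such plans exist when the state is an interval and districts may be scattered across it. They asked whether the target is compatible with geometric constraints in two dimensions. We settle this question for convex districts.

For any population and any voter distribution shared by the two parties, we show that every seat count between the extremes is attained by a convex map. The target can therefore be met with no loss in seats, convexity or population balance. The proof rests on a new theorem in discrete geometry: the space of all convex equipartitions of a planar measure is connected. For indivisible census blocks, the result holds with a population slack of less than two blocks. The assumption of shared data cannot be dropped. Even an arbitrarily small uniform swing between the two datasets can force one party to win nothing while both targets are a constant fraction of the seats.

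## 1 Introduction

An electoral map must divide a state into districts of equal population and acceptable shape. These rules leave considerable freedom, and the party that draws the map can turn that freedom into seats. The *geometric target* of Landau and Su [15] asks for a compromise. Each party should win at least the rounded-down average of the most and the fewest seats it could win under a legal map.

Benadè, Procaccia and Tucker-Foltz [4] proposed making this a hard constraint on redistricting, and found that it could be met in samples of maps from six US states. They also proved that it can always be met in their *state-cutting* model. There, the state is an interval and a district is any finite union of subintervals, so districts have no shape. They left open whether the target and shape constraints can coexist in a two-dimensional model.

The difficulty is that the compromise must obey the same rules as the two extremes. One cannot simply combine parts of the parties' favorite maps, because those parts need not fit together. For all one knows in advance, the legal maps might give a party three, four or nine seats and nothing in between.

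**Our approach.** We require every district to be convex. This standard has no threshold to tune, implies contiguity, and amounts to a perfect score on the convex-hull measure of compactness. Our question is the following.

> *If each party may draw any convex map it likes, is there always a convex map halfway between their results?*

We answer it by studying the space of all convex maps. If that space is connected, no seat count can be skipped.

**Our results.** Section 2 defines the planar model. In Section 3 we prove our main result (Theorem 3): when the parties use the same data, the seat counts of convex maps form an interval of integers, so both geometric targets can be met. This holds for every population density, every voter distribution and every number of districts. We derive it from Theorem 4, which says that the convex partitions of a planar measure into parts of prescribed sizes form a connected space. The same theorem gives an exact compromise, without rounding, under a shared probabilistic forecast (Corollary 9).

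In Section 4 we turn to two features of election data. First, voters come in indivisible blocks. Any two balanced convex plans can be joined by moving one block at a time, while keeping districts convex and nearly balanced (Theorem 10). This gives the geometric target with a fixed rule for ties. Second, the parties may hold different data. Here the guarantee of [4] fails for convex districts, even when the difference is an arbitrarily small uniform swing (Theorem 12). The same example rules out three parties with shared data.

**Related work.** Landau and Su [15] introduced the target in their analysis of the protocol of Landau, Reid and Yershov [14]. De Silva et al. [9] showed that this protocol comes close to the target without geometry, but can miss it badly under a compactness constraint. The closest work is [4]. We borrow its tie-breaking convention and the strategy of its warm-up theorem, which walks from one extreme map to the other. To our knowledge, Theorem 3 is the first result that meets the target exactly, on every instance, among all convex maps.

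Convex districts have mostly been studied at the extremes. The equitable subdivision theorem [5] gives a convex map in which every district has the statewide vote share, so convexity does not prevent gerrymandering [19]. A well-understood subfamily consists of *power diagrams*, which have been proposed for redistricting [8]. Power diagrams with prescribed populations are parametrized by their sites [3], and this underlies the topological theory of convex equipartitions [6, 12]. But convex partitions need not be power diagrams, and the full space is hard to parametrize [17]. León and Ziegler [16] developed its metric and semialgebraic structure. We know of no earlier proof that it is connected once populations are prescribed.

Our main step adjusts populations by sliding edges parallel to themselves. This is known to be possible for rectangular layouts [10, 23]. The maximum principle we use is in the tradition of Tutte [22], and is closest to the work of Kenyon and Sheffield [13] on tilings whose junctions are T-shaped. We need to handle arbitrary junctions and arbitrary densities.

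Finally, Theorem 10 is a reconfiguration result. Connectivity under local moves is known for polygonal maps without convexity [2] and for three districts in a triangular lattice region [7], while grids admit locked maps [21]. For non-crossing matchings, which are convex plans with districts of two points, see [1, 11].

## 2 The Planar State-Cutting Model

The state is a convex polygon $K\subset\mathbb R^2$. Its population is a probability measure $\mu$ with an integrable density $\rho\ge0$. The density may vanish, so a state of another shape can be placed inside such a polygon.

A *cell* is either the empty set or a compact convex subset of $K$ with nonempty interior. A *convex partition* is a tuple $P=(D_1,\dots,D_m)$ of cells with disjoint interiors and union $K$. Following [16], we give the set $\mathcal C_m$ of convex partitions the metric
$$d(P,P')=\sum_{i=1}^m \operatorname{area}(D_i\,\triangle\, D_i').$$
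The *population vector* $\mu(P)=(\mu(D_1),\dots,\mu(D_m))$ lies in the probability simplex $\Delta_m$. It is continuous in $P$, as is the integral of any integrable function over $D_i$. For $A\subseteq\Delta_m$, let
$$\mathcal C_m(\mu,A)=\{P\in\mathcal C_m : \mu(P)\in A\},$$
and abbreviate $\mathcal C_m(\mu,\{a\})$ to $\mathcal C_m(\mu,a)$. An *edge* of $P$ is an intersection $D_i\cap D_j$, with $i\ne j$, that is a segment of positive length.

Fix population bounds $0<L\le 1/m\le U$. Exact equality is the case $L=U=1/m$. A *convex map* is a pair $(P,T)$, where $P\in\mathcal C_m$ has all populations in $[L,U]$, and $T$ names the winner of each district in case of a tie.

There are two parties. According to party $i$, the share of voters at a point $z$ who support party $j$ is $f_i^j(z)\in[0,1]$. These functions are measurable, and $f_i^1+f_i^2=1$. According to party $i$, party $j$ wins a district $D$ if
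$$\int_D f_i^j\,d\mu>\frac{\mu(D)}2,$$
or if equality holds and $T$ awards $D$ to $j$. Let $u_i^j(P,T)$ count these districts. A convex map is a *GT partition* if, for $i=1,2$,
$$u_i^i(P,T)\ \ge\ \left\lfloor \frac{\min u_i^i+\max u_i^i}{2}\right\rfloor ,$$
where the minimum and maximum range over all convex maps. The parties *agree* if $f_1^1=f_2^1$, and then we drop the subscripts.

For an example, take the unit square with uniform population, $m=5$ and exact equality. Place a square of area $1/5$ in the center and surround it with a pinwheel of four congruent rectangles. The union of any two adjacent districts is L-shaped. A cut that divides it into two convex pieces must start at its reflex corner, and only the existing cut gives equal areas. So this map cannot be changed by redrawing two districts at a time, which is the step used in the warm-up theorem of [4]. We will have to move many districts at once.

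## 3 Existence of GT Partitions

We first record why connectedness is the property we need.

**Lemma 1.** *Suppose the parties agree and $X\subseteq\mathcal C_m$ is connected. Then the values $u^1(P,T)$, over all $P\in X$ and all $T$, form an interval of integers.*

*Proof.* Let $s(P)$ count the districts in which party 1 has a strict majority, and $S(P)$ those in which it has at least half the vote. Varying $T$ gives every integer from $s(P)$ to $S(P)$.

Suppose an integer $k$ is not attained, although a smaller and a larger one are. Then $\{P:S(P)<k\}$ and $\{P:s(P)>k\}$ are disjoint nonempty sets that cover $X$. Both are open, because strict wins and strict losses persist under small perturbations. This contradicts connectedness. ∎

As a warm-up, consider *slab partitions*, in which all edges are parallel. The next lemma already gives a fair compromise between any two of them.

**Lemma 2.** *Suppose $\rho$ is continuous and positive on $K$, and all entries of $a\in\Delta_m$ are positive. Then all slab partitions in $\mathcal C_m(\mu,a)$ lie in one connected component.*

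*Proof.* A unit vector and an ordering of the cells along it determine a unique slab partition with population vector $a$. It varies continuously with the unit vector.

Two consecutive slabs have a convex union. Rotating the line between them through a half turn, while preserving both populations, exchanges their order. These exchanges generate all orderings. ∎

Our main result allows arbitrary convex maps.

**Theorem 3.** *If the parties agree, then every integer between $\min u^1$ and $\max u^1$ equals $u^1(P,T)$ for some convex map $(P,T)$. In particular, a GT partition exists.*

It follows from a statement that does not mention elections.

**Theorem 4.** *For every absolutely continuous probability measure $\mu$ on $K$, every $m$, and every connected set $A\subseteq\Delta_m$, the space $\mathcal C_m(\mu,A)$ is connected.*

Here is an outline of the proof. We try to make all edges of a partition vertical, so that Lemma 2 applies. Stretching the picture vertically makes the edges steeper, but disturbs the populations. The key step is to repair the populations by sliding edges parallel to themselves, which does not affect steepness.

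Edges cannot slide independently, since they must continue to fit together. We show that one linear equation per vertex suffices, however many edges meet there (Lemma 7). These equations form a discrete Dirichlet problem and can always be solved (Lemma 6). Edges may appear and disappear along the way, and an extremal argument lets us avoid tracking them (Lemma 8).

Define the *tilt* of a line $x=sy+c$ to be $|s|$. Horizontal lines have infinite tilt. For $0\le\tau<\infty$, let $\mathcal C_m[\tau]$ be the set of convex partitions whose edges all have tilt at most $\tau$. The following routine lemma is proved in Appendix A. The assertions about $\mathcal C_m$ are essentially in [16].

**Lemma 5.** *Every nonempty cell of a convex partition is a polygon, namely the intersection of $K$ with half-planes bounded by the lines through its edges. The spaces $\mathcal C_m$ and $\mathcal C_m[\tau]$ are compact.*

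For the next two lemmas, suppose $\rho$ is continuous and positive on $K$, and fix a convex partition $P$ with no empty cell. Its *vertices* are the corners of its cells. A vertex is *inner* if it lies in the interior of $K$. Each edge joins two vertices and contains no others. For an edge $vv'$, let $e_{vv'}$ be the unit vector from $v$ toward $v'$, and let $n_{vv'}$ be its counterclockwise rotation by a right angle. Put
$$\lambda_{vv'}=\int_{vv'}\rho\,ds>0 .$$

At an inner vertex $v$, the angles between consecutive edges are at most $\pi$. Hence $0$ is in the convex hull of their directions. Choose an inclusion-minimal nonempty set $F(v)$ of neighbors, and weights $c_{vv'}>0$, such that
$$\sum_{v'\in F(v)}c_{vv'}\,e_{vv'}=0. \tag{1}$$
We call $F(v)$ the *frame* at $v$. By Carathéodory's theorem, its directions are either two opposite vectors or three vectors with $0$ in the interior of their convex hull. In both cases, (1) is their only linear dependence up to scale.

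A *shift* assigns a real number $\delta(v,v')=-\delta(v',v)$ to each directed edge. At time $t$, it moves the line through $vv'$ to the parallel line
$$\ell_{vv'}(t)=\{z:\langle z-v,n_{vv'}\rangle=t\,\delta(v,v')\}.$$
This line does not depend on which way the edge is directed. The shift is *consistent* if
$$\sum_{v'\in F(v)}c_{vv'}\,\delta(v,v')=0\qquad\text{for every inner vertex }v. \tag{2}$$
Its *gain* for cell $i$ is
$$G_i(\delta)=\sum\lambda_{vv'}\,\delta(v,v'),$$
where the sum runs over the edges of $D_i$, directed clockwise around $D_i$. With this orientation, $n_{vv'}$ points out of $D_i$.

**Lemma 6.** *For every $b\in\mathbb R^m$ with $\sum_i b_i=0$, there is a consistent shift with $G_i(\delta)=b_i$ for all $i$.*

*Proof.* Call two cells adjacent if they share an edge. This graph is connected, because the interior of $K$ remains connected when finitely many points are removed. Each edge runs clockwise around one of its cells and counterclockwise around the other. By routing flow along a spanning tree, we therefore obtain an antisymmetric function $g$ on directed edges whose clockwise sum around each $D_i$ is $b_i$.

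Let $\varphi$ be any real function on the vertices that vanishes on $\partial K$, and set
$$\delta(v,v')=\frac{g(v,v')+\varphi(v')-\varphi(v)}{\lambda_{vv'}}.$$
The differences of $\varphi$ telescope around each cell, and the portions of its boundary on $\partial K$ contribute zero. Thus $G_i(\delta)=b_i$ for every choice of $\varphi$. Condition (2) becomes
$$\sum_{v'\in F(v)}\frac{c_{vv'}}{\lambda_{vv'}}\bigl(\varphi(v')-\varphi(v)\bigr)
=-\sum_{v'\in F(v)}\frac{c_{vv'}}{\lambda_{vv'}}\,g(v,v'). \tag{3}$$
This system has one equation and one unknown for each inner vertex. It suffices to show that the homogeneous system has only the zero solution.

Suppose a homogeneous solution $\varphi$ has a positive maximum. Let $M$ be the set of vertices attaining it, all of which are inner. Choose an extreme point $v$ of the convex hull of $M$. The coefficients in (3) are positive, so $F(v)\subseteq M$. But (1) expresses $v$ as a convex combination of the points of $F(v)$, none of which is $v$. This is a contradiction.

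Hence $\varphi\le0$. Applying the same argument to $-\varphi$ gives $\varphi=0$. ∎

A consistent shift controls only two or three edges at each vertex. The next lemma shows that the remaining edges can always be fitted around them.

**Lemma 7.** *Let $\delta$ be a consistent shift. For all small $t>0$ there is a convex partition $P_t$ such that:*

1. *every edge of $P_t$ is parallel to an edge of $P$;*
2. *$P_t\to P$ as $t\to0$;*
3. *$\mu(P_t)=\mu(P)+t\,G(\delta)+o(t)$.*

*Proof.* We first construct a local picture at each vertex $v$, using $v$ as the origin. Let $W$ be the whole plane if $v$ is inner, and the cone generated by $K$ at $v$ otherwise. The edges at $v$, extended to rays, divide $W$ into convex sectors, one for each cell containing $v$. We will divide $W$ into the same number of convex regions, using for each edge $vv'$ one ray with direction $e_{vv'}$ on the line $\ell_{vv'}(1)$.

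If $v$ is inner, the only dependence among the normals $n_{vv'}$ of the frame has coefficients $c_{vv'}$. By (2), there is therefore a point $\xi$ with
$$\langle\xi,n_{vv'}\rangle=\delta(v,v')\qquad\text{for all }v'\in F(v).$$
All shifted frame lines pass through $\xi$. Draw the frame rays from $\xi$. They divide the plane into two or three convex regions. If $v$ is on $\partial K$, begin instead with the single region $W$.

Now insert the other edges at $v$ one at a time. We maintain the invariant that the regions are convex, and that their recession cones are the sectors of $W$ cut out by the directions inserted so far. (The recession cone of a convex region is the set of directions in which it is unbounded.) Each of these sectors has angle at most $\pi$.

The next direction $e_{vv'}$ lies in the interior of the recession cone of exactly one region $R$. The line $\ell_{vv'}(1)$ therefore passes through the interior of $R$. Since $-e_{vv'}$ is not in that cone, the line meets $R$ in a ray with direction $e_{vv'}$. Cut $R$ along this ray. Both pieces are convex, and their recession cones are the two new sectors. The invariant is preserved.

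Scale the finished picture by $t$ about $v$. Its rays now lie on the lines $\ell_{vv'}(t)$. All of them start within distance $Ct$ of $v$, for a constant $C$ independent of $t$.

To glue the local pictures, fix small disjoint disks around the vertices. Each disk should meet only the edges and sides of $K$ that contain its center. Draw the scaled local pictures inside the disks and the shifted edges outside them. For small $t$, the two drawings agree near the boundaries of the disks.

Outside the disks, this drawing is a small perturbation of $P$. Inside each disk, it has one convex region for each original sector. It therefore divides $K$ into $m$ closed connected regions, one for each cell of $P$. Near each of its points, such a region coincides with a convex set. By Tietze's theorem [20], a closed, connected, locally convex subset of the plane is convex. The regions thus form a convex partition $P_t$, and property 1 holds by construction.

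Apart from disks of radius $O(t)$ around the vertices, each cell changes only by strips along its edges. The strip along a clockwise edge $vv'$ has signed width $t\,\delta(v,v')$. By continuity of $\rho$, it contributes $t\lambda_{vv'}\delta(v,v')+o(t)$ to the population. The disks have total area $O(t^2)$. This proves properties 2 and 3. ∎

**Lemma 8.** *If $\rho$ is continuous and positive on $K$, then $\mathcal C_m(\mu,a)$ is connected for every $a\in\Delta_m$.*

*Proof.* A cell of population zero must be empty, so we may discard these cells and assume all $a_i>0$. Write $E=\mathcal C_m(\mu,a)$, which is compact. Let $Z$ be a nonempty subset that is both open and closed in $E$. We show that $Z$ contains a slab partition. If $E$ were disconnected, both sides of a separation would then contain one, contrary to Lemma 2.

Choose coordinates so that the origin is interior to $K$ and some partition in $Z$ has no horizontal edge. By Lemma 5, there is a least $\tau$ for which $Z\cap\mathcal C_m[\tau]$ is nonempty. Let $P=(D_1,\dots,D_m)$ belong to this intersection. If $\tau=0$, then $P$ is a slab partition. Suppose instead that $\tau>0$.

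Choose $\eta>0$ so small that the compact set
$$N=\{Q\in\mathcal C_m: d(Q,Z)\le\eta\}$$
meets $E$ only in $Z$. Define $\operatorname{err}(Q)=\|\mu(Q)-a\|_2$. The set where $d(Q,Z)=\eta$ is compact and disjoint from $E$. Hence there is a number $\gamma$, with $0<\gamma<\min_i a_i$, such that
$$d(Q,Z)=\eta\quad\Longrightarrow\quad\operatorname{err}(Q)\ge\gamma. \tag{4}$$

For small $s>0$, consider the stretch
$$H_s(x,y)=\bigl((1+s)x,\ (1+s+s^2)y\bigr).$$
Uniformly for $z\in K$, we have $H_s^{-1}z=z/(1+s)+O(s^2)$. The point $z/(1+s)$ lies in $K$ at distance $\Omega(s)$ from its boundary. Thus $H_s(K)\supseteq K$, and the sets $H_s(D_i)\cap K$ form a convex partition $Q_s$. Its edges have tilt at most
$$\tau'=\frac{1+s}{1+s+s^2}\,\tau<\tau .$$
Since $Q_s\to P$, we may fix $s$ so that $Q_s\in N$ and $\operatorname{err}(Q_s)<\gamma$.

Let $Q$ minimize $\operatorname{err}$ on the nonempty compact set $N\cap\mathcal C_m[\tau']$. Then $\operatorname{err}(Q)<\gamma$. In particular, $Q$ has no empty cell, and $d(Q,Z)<\eta$ by (4).

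Apply Lemmas 6 and 7 to $Q$ with $b=a-\mu(Q)$. For small $t$, the resulting partitions remain in $N\cap\mathcal C_m[\tau']$, and their error is
$$(1-t)\operatorname{err}(Q)+o(t).$$
Minimality forces $\operatorname{err}(Q)=0$. Hence $Q\in E\cap N=Z$. But $Q\in\mathcal C_m[\tau']$, contradicting the choice of $\tau$. ∎

It remains to remove the assumptions on the density.

*Proof of Theorem 4.* We begin with an observation.

$(*)$ *If $\mathcal C_m(\mu,a)$ is connected for every $a$, then $\mathcal C_m(\mu,A)$ is connected for every connected $A$.*

Indeed, the population map $\mathcal C_m\to\Delta_m$ is onto, as vertical slabs show. It is a closed map, because $\mathcal C_m$ is compact. In a separation of $\mathcal C_m(\mu,A)$, each side would be a union of fibers. The images of the two sides would then be disjoint, relatively closed sets separating $A$.

So fix $a$, and suppose $\mathcal C_m(\mu,a)$ splits into disjoint nonempty compact sets $Z$ and $Z'$. Let their distance be $2\eta$, and pick $P\in Z$ and $P'\in Z'$. Choose probability measures $\mu_k$ whose densities are continuous, positive, and converge to $\rho$ in $L^1(K)$. Let $A_k$ be the segment joining $\mu_k(P)$ to $\mu_k(P')$. Both endpoints converge to $a$.

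By Lemma 8 and $(*)$, the space $\mathcal C_m(\mu_k,A_k)$ is connected. It contains $P$ and $P'$, so it contains a partition $Q_k$ with $d(Q_k,Z)=\eta$. Pass to a subsequence converging to some $Q$. The $L^1$ convergence of the densities gives $\mu(Q)=a$. However, $d(Q,Z)=\eta$, so $Q$ belongs to neither $Z$ nor $Z'$.

Every $\mathcal C_m(\mu,a)$ is therefore connected, and $(*)$ finishes the proof. ∎

*Proof of Theorem 3.* The population vectors with all entries in $[L,U]$ form a convex set. Theorem 4 and Lemma 1 give the first assertion.

Let $\alpha$ and $\beta$ be the extreme seat counts of party 1. Those of party 2 are $m-\beta$ and $m-\alpha$. Choose a map in which party 1 wins exactly $\lfloor(\alpha+\beta)/2\rfloor$ seats. Party 2 wins at least $m-(\alpha+\beta)/2$, so both targets are met. ∎

The parties can also share a forecast without sharing a point prediction.

**Corollary 9.** *Suppose the common voter distribution is random, and every fixed cell of positive population is tied with probability zero. Then some convex map has an expected seat count exactly halfway between the minimum and maximum expected seat counts of convex maps.*

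*Proof.* By dominated convergence, the expected seat count is continuous in the partition. The space of partitions with populations in $[L,U]$ is compact and connected. ∎

Theorem 3 also holds if each district may be a union of at most $r$ convex pieces, which is the planar analogue of limiting the number of intervals per district. Apply Theorem 4 with $rm$ cells, placing the population bounds on groups of $r$ cells, and repeat the proof of Lemma 1.

## 4 GT Partitions and Election Data

Our model treats population as divisible, and our main theorem assumes a common dataset. We now examine both assumptions.

### 4.1 When the Parties Share Block-Level Data

Let $V$ be a finite set of points in the plane, no three collinear, called *blocks*. Block $v$ has a population $p_v>0$ and a vote margin for party 1, which may have either sign. Put $w=\max_v p_v$.

A *convex plan* assigns the blocks to $m$ districts with pairwise disjoint convex hulls. Party 1 wins a district if its total margin there is positive, and party 2 wins otherwise. A plan is *balanced* if all district populations lie in $[L,U]$. We assume $L\ge2w$.

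**Theorem 10.** *Any two balanced convex plans are joined by a sequence of convex plans in which each step moves one block and all district populations lie in $(L-2w,\,U+2w)$.*

*Consequently, if a balanced convex plan exists, then some convex plan with populations in this range meets both geometric targets, computed over balanced convex plans.*

For individual voters and integer bounds, the range is $[L-1,U+1]$. The cost is at most one voter per district, regardless of the number of districts.

We prove the theorem by rounding continuous partitions. Order the blocks as $v_1,\dots,v_n$ by nonincreasing population. A *fractional assignment* is a nonnegative matrix $x$ with $\sum_{i=1}^m x_{iv}=1$ for each block $v$. An integral assignment $y$ is *supported by* $x$ if $x_{iv}>0$ whenever $y_{iv}=1$. It is a *rounding* of $x$ if, in addition,
$$\Bigl|\sum_{j\le k}\bigl(y_{iv_j}-x_{iv_j}\bigr)\Bigr|<1\qquad\text{for all }i,k. \tag{5}$$
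Rounding in order of size is an idea of Shmoys and Tardos [18]. Appendix B proves the following form of it.

**Lemma 11.** *Every fractional assignment $x$ has a rounding. Any two roundings of $x$ are joined by single-block moves through assignments supported by $x$, in which the population of each district $i$ differs from $\sum_v p_vx_{iv}$ by less than $2w$.*

*Proof of Theorem 10.* Scale the total population to $1$. Spread each block's population uniformly over a small disk $B_v$ centered at $v$. Call the resulting measure $\mu$, and let $K$ be a square containing the disks. Choose the radius so small that the disks are disjoint and no line meets three of them. We also require that, in each of the two given plans, the disks of any two districts can be strictly separated by a line.

Each given plan extends to a convex partition of $K$. To see this, fix its separating lines, and let $D_i$ be the intersection of $K$ with the half-planes assigned to district $i$. The rest of $K$ is a union of faces of the line arrangement. Make these faces into extra cells, which have population zero. After adding empty cells, the two partitions have the same number of cells.

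Let $X$ be the space of partitions with this number of cells in which the first $m$ populations lie in $[L,U]$ and all others are zero. Theorem 4 shows that $X$ is connected. Each $P\in X$ determines a fractional assignment
$$x_{iv}(P)=\mu(D_i\cap B_v)/p_v,$$
which is continuous in $P$.

We claim that every assignment supported by $x(P)$ is a convex plan. If $v$ is assigned to district $i$, choose a point of $B_v$ in the interior of $D_i$. For these chosen points, the district hulls are disjoint. Now move each point straight back to the center of its disk. If two hulls ever touch, then at the first such moment they are weakly separated by a line through a common point. That line contains either two coincident moving points or at least three moving points. Our choice of radius excludes both possibilities, proving the claim.

For each integral assignment $y$, let $O_y$ be the set of $P\in X$ such that $y$ is a rounding of $x(P)$. The defining inequalities are strict, so $O_y$ is open. By Lemma 11, these finitely many sets cover $X$. Each given plan is a rounding of the assignment determined by its own partition.

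Since $X$ is connected, the two plans are joined by a finite chain of assignments in which consecutive sets $O_y$ intersect. Lemma 11 replaces each link by single-block moves. All intermediate assignments are convex plans by the claim, and their populations lie in $(L-2w,U+2w)$.

Finally, moving one block changes the margins of two districts in opposite directions. Party 1's seat count therefore changes by at most one. A sequence from its worst balanced plan to its best passes through the rounded-down average. ∎

### 4.2 When the Parties' Data Differ

In one dimension, GT partitions exist for arbitrarily different datasets [4], although that paper notes that limiting the number of intervals can destroy the guarantee. With convex districts, even the simplest kind of disagreement destroys it.

**Theorem 12.** *Let $m=20q$ for a positive integer $q$, and let $0<\varepsilon\le1/4$. On the unit square with uniform population and exact population equality, there is an instance with $f_2^1-f_1^1\equiv3\varepsilon/2$ in which both geometric targets are at least $m/20$, yet in every convex map some party wins no district according to its own data.*

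*Proof.* Divide the square into $m$ equal horizontal rows. Group the $10q$ rows between heights $1/4$ and $3/4$ into consecutive groups of five, and *mark* the middle row of each group. Let $R$ be the union of the marked rows. Define marked columns in the same way, with union $C$. Both $R$ and $C$ have area $1/10$. Set
$$h=\mathbf 1_R-\mathbf 1_C,\qquad
f_1^1=\tfrac12+\varepsilon\bigl(h-\tfrac34\bigr),\qquad
f_2^1=\tfrac12+\varepsilon\bigl(h+\tfrac34\bigr).$$

The average of $h$ is $9/10$ on a marked row and $-9/10$ on a marked column. By their own data, party 1 wins at least $2q$ districts in the row map, and party 2 wins at least $2q$ in the column map. Both targets are therefore at least $q$.

Suppose party 1 wins a convex district $D$ by its own data. The average of $h$ on $D$ is at least $3/4$, so at least three quarters of $D$ lies in $R$.

We claim that the interior of $D$ meets only one marked row. Suppose it meets $p\ge2$. Let $x/m\le p/m$ be the total length of its vertical projection within marked rows, and let $b$ be the length of its longest horizontal chord. Then $\operatorname{area}(D\cap R)\le bx/m$. The projection also contains $p-1$ gaps of length $4/m$, so convexity gives
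$$\operatorname{area}(D)\ge\frac{b\,(x+4(p-1))}{2m}.$$
The fraction of $D$ in $R$ is thus at most
$$\frac{2x}{x+4(p-1)}\le\frac{2p}{5p-4}\le\frac23,$$
a contradiction.

The interior of $D$ therefore meets one marked row in a convex set of area at least $3/(4m)$. The horizontal projection of this set has length at least $3/4$, so it contains $(1/4,3/4)$. Hence the interior of $D$ contains a segment that stays in this row and crosses every marked column.

Symmetrically, the interior of any district won by party 2 according to its own data contains a segment that stays in one marked column and crosses every marked row. The two segments intersect, so the two districts cannot be distinct. They cannot be equal either, since the average of $h$ is at least $3/4$ on one and at most $-3/4$ on the other. ∎

The same construction applies to three parties with shared data and plurality elections. Give them the vote shares
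$$\tfrac13+\varepsilon\bigl(h-\tfrac14\bigr),\qquad
\tfrac13-\varepsilon\bigl(h+\tfrac14\bigr),\qquad
\tfrac13+\tfrac{\varepsilon}{2}.$$
Party 1 needs the average of $h$ to be at least $3/4$, and party 2 needs it to be at most $-3/4$. Each can win $m/10$ districts in some convex map, but no convex map gives both of them a seat.

## 5 Discussion

Two parties that agree on an election, or on a forecast, can always split the difference between their convex gerrymanders. Because every intermediate seat count occurs, this does not depend on finding the true extremes. If each party submits a convex map, as in the procedure suggested in [4], a convex map achieving the midpoint exists. Theorem 12 shows that the dataset must be settled first.

The model has limits. Convex districts can be long and thin, and we prove no bound on the perimeter of the compromise map. If the actual state is not convex, its intersection with a convex cell may be disconnected. A natural next step is to treat districts that are convex relative to the state's border.

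Our proof also gives no efficient algorithm. For fixed $m$, block-level plans can be enumerated in polynomial time through their separating lines. We do not know whether a compromise between two given plans can be found in time polynomial in $m$ as well. Nor do we know whether, for individual voters, the geometric target can always be met without the one-voter slack.

Finally, Theorem 4 raises a geometric question. For a positive density, does the space of convex equipartitions have the same homotopy type as the configuration space of $m$ distinct points in the plane?

## A Proof of Lemma 5

Any two nonempty cells are weakly separated by a line. For a nonempty cell $D_i$, intersect $K$ with the half-planes that separate $D_i$ from the other nonempty cells. This intersection contains $D_i$, and its interior avoids all other cells. Since the cells cover $K$, it equals $D_i$. Thus $D_i$ is a polygon.

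Each side of $D_i$ not contained in $\partial K$ is covered by edges. So $D_i$ is also the intersection of $K$ with the half-planes bounded by the lines through its edges, of which there are at most $m-1$.

Given a sequence of convex partitions, pass to a subsequence along which the set of empty cells and the number of edges of each cell are constant. The lines through these edges all meet $K$, so we may also assume that the corresponding half-planes converge.

The indicator function of each cell then converges almost everywhere to that of the limiting intersection. Replace each limit of area zero by the empty set. The resulting cells have disjoint interiors, and their areas sum to the area of $K$. Their union is closed, so it equals $K$. They form a convex partition to which the subsequence converges in $d$.

Every edge of the limit lies on one of the limiting lines. A bound of $\tau$ on the tilt is therefore preserved. ∎

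## B Proof of Lemma 11

**Existence.** Write $X_{ik}=\sum_{j\le k}x_{iv_j}$, and define $Y_{ik}$ in the same way for an assignment $y$. Build a network in which each block supplies one unit of flow. Block $v_k$ may send flow to a node $(i,k)$ whenever $x_{iv_k}>0$. Node $(i,k)$ has an arc to $(i,k+1)$, or to the sink if $k=n$. This arc has lower capacity $\lfloor X_{ik}\rfloor$ and upper capacity $\lceil X_{ik}\rceil$.

The assignment $x$ gives a feasible flow. Since the capacities are integers, there is an integral feasible flow, and it is a rounding of $x$.

**Population error.** Suppose a set of blocks for district $i$ satisfies (5). Setting $p_{v_{n+1}}=0$, summation by parts gives
$$\Bigl|\sum_v p_v(y_{iv}-x_{iv})\Bigr|
=\Bigl|\sum_{k=1}^n(p_{v_k}-p_{v_{k+1}})(Y_{ik}-X_{ik})\Bigr|<w. \tag{6}$$

**Moving between roundings.** Let $y$ and $y'$ be roundings of $x$. For each district $i$, list the blocks that arrive or depart in passing from $y$ to $y'$, in the order $v_1,\dots,v_n$. By (5), the difference $Y'_{ik}-Y_{ik}$ always belongs to $\{-1,0,1\}$. Hence the first two entries of the list consist of one arrival and one departure, as do the next two, and so on. Call each of these pairs a *swap*. A final unpaired entry counts as a swap by itself.

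Suppose we carry out any collection of complete swaps in district $i$. Pairs contained in the first $k$ blocks contribute zero to the $k$th prefix count, and at most one other swap affects that count. The count therefore equals $Y_{ik}$ or $Y'_{ik}$. So (5) and (6) still hold for this district.

Form a directed graph whose nodes are all the swaps. Each moving block gives an arc from the swap in which it departs to the swap in which it arrives. Every node has in-degree and out-degree at most one, so the graph is a disjoint union of paths and cycles. Process one component at a time, moving its blocks in order along the path or cycle.

At any moment, at most one swap has received a block without yet sending its own, and at most one has sent a block without yet receiving its replacement. Each district thus differs from the result of complete swaps by at most one added block and one removed block. This changes its population by at most $w$. Together with (6), the total error is less than $2w$.

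Throughout the process, each block belongs to its district in $y$ or its district in $y'$. Every intermediate assignment is therefore supported by $x$. ∎
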